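\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\val}{\mathsf v}
\newcommand{\DPl}{\negthinspace :_l \negthinspace}
\newcommand{\DPr}{\negthinspace :_r \negthinspace}

\numberwithin{equation}{section}

\begin{document}

\keywords{normalizing Krull monoids, divisor theory, conductors, valuations, sets of lengths}

\subjclass[2020]{20M12, 20M13, 16U30, 13F05}

\begin{abstract}
By a theorem of Geroldinger, a (possibly non-commutative) monoid has a divisor theory precisely when it is a normalizing Krull monoid, and then the map to its monoid of $v$-invertible $v$-ideals is a divisor theory. We give a short proof which starts from the definitions. Following Kummer, we obtain each valuation by counting how often an element can be multiplied by a fixed fraction before it leaves the monoid. The construction needs no multiplication of ideals, no localization and no theorem on ordered groups. We also give a direct proof of Geroldinger's criterion for bounded factorization.
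\end{abstract}

\title[Normalizing Krull monoids and their divisor theory]{Normalizing Krull monoids: \\ a direct construction of their divisor theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\bigskip
\section{Introduction}
\bigskip

Prime divisors are older than prime ideals. Kummer \cite{Ku47} defined the multiplicity of an ideal prime in a cyclotomic integer $a$ by testing for which $n$ the number $t^na$ is integral, where $t$ is a suitable fraction (see \cite{Le09} for a modern account). Dedekind kept this device in the first version of his ideal theory \cite[\S\,163]{De71}, and it is still used for computing valuations in number fields \cite[Section 4.8.3]{Co93}. In the abstract theory its place was taken by the multiplication of divisorial ideals. Commutative Krull monoids go back to Chouinard \cite{Ch81}, and Halter-Koch \cite{HK90} identified them with the commutative monoids having a divisor theory (see \cite[Chapter 2]{Ge-HK06}).

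The non-commutative theory rests on work of Asano and Murata \cite{As-Mu53} and of Wauters \cite{Wa84}, to whom the general notion of a Krull monoid is due. Geroldinger \cite[Theorem 4.13]{Ge13} characterized the normalizing Krull monoids by divisor theories, and he applied this to their arithmetic \cite[Theorem 6.5]{Ge13}. Smertnig \cite{Sm13} placed normalizing Krull monoids in the wider framework of arithmetical groupoids (for later developments see \cite{Ba-Sm15, Sm26}).

The substance of Geroldinger's characterization is the existence of the divisor theory, and all proofs known to us first establish unique factorization of divisorial ideals. One shows that $v$-multiplication is associative, that the non-empty fractional $v$-ideals form a group, and that containment means divisibility. Then one proves that this group is abelian, either by a theorem on integrally closed directed groups (\cite[Theorem 2.3.9]{St10}, as in \cite{Ge13}) or by Asano's argument that maximal $v$-ideals commute. Finally, one factors $v$-ideals into primes and shows that the primes are $v$-finitely generated.

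Our proof needs none of these steps as a preliminary. In Section \ref{3} we apply Kummer's definition to fractions $t$ whose conductor is maximal. Such conductors are prime, by the familiar argument for associated primes. What we add to these two classical ideas is the following. First, the rule that $xy \in H$ if and only if $yx \in H$ is all the commutativity which Kummer's definition requires. Second, the same fractions $t$ yield the finite character of the valuations and an explicit finite set with any prescribed greatest common divisor. In Section \ref{4} we deduce the full characterization (Theorem \ref{4.1}), where invertibility, commutativity and unique factorization of $v$-ideals are read off simultaneously from one formula. This proof quotes nothing beyond the basic properties of quotient groups. Section \ref{5} is a supplement which recovers the arithmetical results (Theorem \ref{5.2}), again without factoring ideals.

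\bigskip
\section{Basic concepts} \label{2}
\bigskip

Our terminology is that of \cite{Ge13}. A {\it monoid} $H$ is a cancellative semigroup with identity which satisfies both Ore conditions. We write $H^{\times}$ for its group of units and $Q$ for its quotient group. Each $x \in Q$ is both a left and a right fraction of elements of $H$. Each homomorphism from $H$ to a group extends uniquely to $Q$, and we use the same letter for the extension.

An {\it ideal} is a set $\fa \subset H$ with $H \fa H = \fa$. For $X \subset Q$ we put
\[
(H \DPl X) = \{ y \in Q \mid yX \subset H \} \quad \text{and} \quad (H \DPr X) = \{ y \in Q \mid Xy \subset H \} \,,
\]
and we write $X^{-1}$ for these sets when they agree. An ideal $\fa$ is {\it divisorial} (or a {\it $v$-ideal}) if $\fa = \big( H \DPl (H \DPr \fa) \big) = \big( H \DPr (H \DPl \fa) \big)$.

\medskip
\begin{definition} \label{2.1}
We call a monoid $H$
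\begin{itemize}
\item {\it normalizing} if $aH = Ha$ for each $a \in H$.

\item {\it completely integrally closed} if, for $x \in Q$ and a non-empty ideal $\fa$, each of the inclusions $x \fa \subset \fa$ and $\fa x \subset \fa$ forces $x \in H$.

\item a {\it Krull monoid} if it is completely integrally closed and every ascending chain of divisorial ideals becomes stationary.
\end{itemize}
\end{definition}

\medskip
\begin{lemma} \label{2.2}
Let $H$ be a normalizing monoid.
\begin{enumerate}
\item For $x, y \in Q$, we have $xy \in H$ if and only if $yx \in H$. In particular, $X^{-1}$ is defined for all $X \subset Q$.

\smallskip
\item If $1 \in X \subset Q$, then $X^{-1}$ is a divisorial ideal.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The normalizer of $H$ in $Q$ is a group containing $H$, so it equals $Q$. The claim follows because $xy$ and $yx$ are conjugate.

\smallskip
2. The set $X^{-1}$ lies in $H$ and is stable under multiplication by $H$ on both sides. Since inversion reverses inclusions and $Y \subset (Y^{-1})^{-1}$ for all $Y$, we have $((X^{-1})^{-1})^{-1} = X^{-1}$.
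\end{proof}

\smallskip
For normalizing $H$ and $X, Y \subset Q$ we put $X_v = (X^{-1})^{-1}$ and $X \cdot_v Y = (XY)_v$. A $v$-ideal $\fa$ is {\it $v$-invertible} if $\fa \cdot_v \fa^{-1} = \fa^{-1} \cdot_v \fa = H$. Such ideals are non-empty, and $\mathcal I_v^* (H)$ denotes the set of all of them, equipped with the operation $\cdot_v$.

We write the free abelian monoid with basis $P$ additively, as $\N_0^{(P)} \subset \Z^{(P)}$. Divisibility is then the componentwise order, and the greatest common divisor is the componentwise minimum, denoted by $\inf$. Every non-empty subset of $\Z^{(P)}$ with a lower bound in $\Z^{(P)}$ has its infimum in $\Z^{(P)}$.

\medskip
\begin{definition} \label{2.3}
A homomorphism $\varphi \colon H \to \N_0^{(P)}$ is a {\it divisor homomorphism} if $\varphi (a) \le \varphi (b)$ implies $b \in aH \cap Ha$ for all $a, b \in H$. It is a {\it divisor theory} if, in addition, each basis element equals $\inf \varphi (X)$ for some finite non-empty set $X \subset H$.
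\end{definition}

\smallskip
By considering the fractions $a^{-1}b$ and $ba^{-1}$, we see that $\varphi$ is a divisor homomorphism if and only if
\begin{equation} \label{eq:cone}
H = \{ x \in Q \mid \varphi (x) \ge 0 \} \,.
\end{equation}

\bigskip
\section{Conductors and valuations} \label{3}
\bigskip

Throughout this section, let $H$ be a normalizing Krull monoid. The {\it conductor} of $x \in Q$ is the set
\[
\fc (x) = \{1, x\}^{-1} = \{ a \in H \mid xa \in H \} = \{ a \in H \mid ax \in H \} \,.
\]
It is a divisorial ideal, and it is non-empty because $x$ is a fraction. Let $P$ be the set of maximal elements of $\{ \fc (x) \mid x \in Q \setminus H \}$. By the chain condition, the conductor of each $x \in Q \setminus H$ is contained in some $\fp \in P$.

For each $\fp \in P$ we fix $t_{\fp} \in Q \setminus H$ with $\fp = \fc (t_{\fp})$, and we define
\[
\val_{\fp} (a) = \min \{ n \in \N_0 \mid t_{\fp}^{\,n+1} a \notin H \} \quad \text{for all} \quad a \in H \,.
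\]
Such an $n$ exists, for otherwise $\fa = \bigcup_{n \ge 0} t_{\fp}^{\,n} aH$ would be a non-empty ideal with $t_{\fp} \fa \subset \fa$. By definition, we have $\val_{\fp} (a) > 0$ if and only if $a \in \fp$, and
\begin{equation} \label{eq:strip}
t_{\fp}^{\,\val_{\fp} (a)} a \in H \setminus \fp \quad \text{for all} \quad a \in H \,.
\end{equation}

\medskip
\begin{proposition} \label{3.1}~
\begin{enumerate}
\item Each $\val_{\fp}$ is a homomorphism, and hence extends to a homomorphism $Q \to \Z$.

\smallskip
\item For $\fp \in P$, we have $\val_{\fp} (t_{\fp}) = -1$, and $\val_{\fq} (t_{\fp}) \ge 0$ for all $\fq \in P \setminus \{\fp\}$.

\smallskip
\item Each $a \in H$ lies in only finitely many $\fp \in P$. Thus $\varphi = (\val_{\fp})_{\fp \in P}$ is a homomorphism $Q \to \Z^{(P)}$.

\smallskip
\item $H = \{ x \in Q \mid \varphi (x) \ge 0 \}$.

\smallskip
\item Each $\gamma \in \Z^{(P)}$ equals $\inf \varphi (X)$ for some finite non-empty set $X \subset Q$.
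\end{enumerate}
In particular, $\varphi \colon H \to \N_0^{(P)}$ is a divisor theory.
\end{proposition}

\begin{proof}
1. Put $t = t_{\fp}$. We first note that $H \setminus \fp$ is closed under multiplication. Indeed, let $r, s \in H \setminus \fp$. Then $tr \notin H$ and $\fc (tr) \supset \fp$, whence $\fc (tr) = \fp$ by maximality. Thus $trs \notin H$, which means that $rs \notin \fp$.

Now let $a, b \in H$, $m = \val_{\fp} (a)$ and $n = \val_{\fp} (b)$. By Lemma \ref{2.2}.1, moving a power of $t$ from one end of a product to the other does not affect membership in $H$. For $0 \le i \le m$ and $0 \le j \le n$ we therefore have $(t^i a)(b t^j) \in H$, and so $t^{i+j} ab \in H$. Likewise $tbt^n \notin H$, so that both $t^m a$ and $b t^n$ lie in $H \setminus \fp$. Hence $t (t^m a)(b t^n) \notin H$, and so $t^{m+n+1} ab \notin H$. This shows that $\val_{\fp} (ab) = m+n$.

\smallskip
2. If $a \in \fp$, then $t_{\fp} a \in H$ and $\val_{\fp} (t_{\fp} a) = \val_{\fp} (a) - 1$ by definition, whence $\val_{\fp} (t_{\fp}) = -1$. If $\fq \ne \fp$, then by maximality we may choose $a \in \fp \setminus \fq$, and we get $\val_{\fq} (t_{\fp}) = \val_{\fq} (t_{\fp} a) \ge 0$.

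\smallskip
3. Assume that $a$ lies in pairwise distinct $\fp_1, \fp_2, \ldots \in P$. The sets
\[
\fa_n = \bigcap_{i \ge n} \fp_i = \{ 1, t_{\fp_n}, t_{\fp_{n+1}}, \ldots \}^{-1}
\]
form an ascending chain of divisorial ideals. For $\fp = \fp_n$, the element in \eqref{eq:strip} is not in $\fp_n$, but by 2. it lies in every other $\fp_i$. Thus $\fa_n \subsetneq \fa_{n+1}$ for all $n$, a contradiction.

\smallskip
4. Clearly $\varphi \ge 0$ on $H$. Let $x = a^{-1} b \notin H$ with $a, b \in H$. Choose $\fp \in P$ with $\fc (x) \subset \fp$, and put $m = \val_{\fp} (a)$. By \eqref{eq:strip} we have $t_{\fp}^m a \in H \setminus \fc (x)$, and so $t_{\fp}^m b = (t_{\fp}^m a) x \notin H$. Hence $\val_{\fp} (b) < m$, that is, $\val_{\fp} (x) < 0$.

\smallskip
5. Since each $\fp \in P$ is non-empty, a suitable product $a \in H$ of elements of these ideals satisfies $\varphi (a) \ge \gamma$. Write $\varphi (a) - \gamma = (n_{\fp})_{\fp \in P} \in \N_0^{(P)}$, and consider the finite set
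\[
X = \{a\} \cup \{ t_{\fp}^{\,n_{\fp}} a \mid \fp \in P \} \,.
\]
By 2., we have $\varphi (t_{\fp}^{\,n_{\fp}} a) \ge \gamma$, with equality in the coordinate $\fp$. Thus $\inf \varphi (X) = \gamma$.

\smallskip
If $\gamma \ge 0$, then $X \subset H$ by 4. In view of \eqref{eq:cone}, this proves the final statement.
\end{proof}

\bigskip
\section{Divisor theories and normalizing Krull monoids} \label{4}
\bigskip

We now prove \cite[Theorem 4.13]{Ge13}. Statement (a) below includes the assertions that $\mathcal I_v^* (H)$ is a free abelian monoid and that it contains all $aH$. For the implication (c) $\Rightarrow$ (d) we use the standard argument from the commutative case.

\medskip
\begin{theorem}[\bf Characterization of normalizing Krull monoids] \label{4.1}~

\noindent For a monoid $H$, the following conditions are equivalent{\rm \,:}
\begin{enumerate}
\item[(a)] The assignment $a \mapsto aH$ is a divisor theory $\partial \colon H \to \mathcal I_v^* (H)$.

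\smallskip
\item[(b)] $H$ admits a divisor theory.

\smallskip
\item[(c)] $H$ admits a divisor homomorphism to a free abelian monoid.

\smallskip
\item[(d)] $H$ is normalizing and a Krull monoid.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with a formula valid for any divisor homomorphism $\varphi \colon H \to \N_0^{(P)}$. For $\gamma \in \Z^{(P)}$, put $I (\gamma) = \{ x \in Q \mid \varphi (x) \ge \gamma \}$. By \eqref{eq:cone}, each of the conditions $xy \in H$ and $yx \in H$ says that $\varphi (y) \ge - \varphi (x)$. Hence, if $X \subset Q$ is non-empty and $\varphi (X)$ is bounded below, then
\begin{equation} \label{eq:inv}
X^{-1} = I \big( - \inf \varphi (X) \big) \,.
\end{equation}

\smallskip
(a) \,$\Rightarrow$\, (b) \,$\Rightarrow$\, (c) \ This holds by definition.

\smallskip
(c) \,$\Rightarrow$\, (d) \ Let $\varphi \colon H \to \N_0^{(P)}$ be a divisor homomorphism. Since $\varphi$ is constant on the conjugacy classes of $Q$, \eqref{eq:cone} shows that $H$ is normalizing. Let $\fa$ be an ideal, $a \in \fa$ and $x \in Q$. If $x \fa \subset \fa$ or $\fa x \subset \fa$, then $n \varphi (x) + \varphi (a) \ge 0$ for all $n \in \N$, whence $\varphi (x) \ge 0$ and $x \in H$. Thus $H$ is completely integrally closed. By \eqref{eq:inv}, a non-empty divisorial ideal $\fa = (\fa^{-1})^{-1}$ is determined by $\inf \varphi (\fa) \in \N_0^{(P)}$. Along an ascending chain these infima descend, and so the chain becomes stationary.

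\smallskip
(d) \,$\Rightarrow$\, (a) \ Let $\varphi$ be the divisor theory of Proposition \ref{3.1}. Item 5. of that proposition gives $\inf \varphi (I (\gamma)) = \gamma$ for all $\gamma \in \Z^{(P)}$. Hence $I$ is injective, and \eqref{eq:inv} yields
\[
I (\gamma)^{-1} = I (- \gamma) \quad \text{and} \quad X_v = I \big( \inf \varphi (X) \big)
\]
for all $X$ as in \eqref{eq:inv}. Therefore the non-empty divisorial ideals are exactly the sets $I (\gamma)$ with $\gamma \ge 0$. Since $\inf \varphi (XY) = \inf \varphi (X) + \inf \varphi (Y)$, we also get
\[
I (\gamma) \cdot_v I (\delta) = I (\gamma + \delta) \quad \text{for all} \quad \gamma, \delta \in \Z^{(P)} \,.
\]
Taking $\delta = - \gamma$ we see that every non-empty divisorial ideal is $v$-invertible. Thus $I \colon \N_0^{(P)} \to \mathcal I_v^* (H)$ is an isomorphism. Since $I (\varphi (a)) = aH$ by \eqref{eq:cone}, the map $\partial = I \circ \varphi$ is a divisor theory.
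\end{proof}

\bigskip
\section{Arithmetical consequences} \label{5}
\bigskip

In this section we recover \cite[Theorem 6.5]{Ge13}. Its first part concerns Krull monoids which need not be normalizing, and we prove it by the method of Section \ref{3}, with the set $\fp^{-1}$ in place of the element $t_{\fp}$. Its second part is obtained, as in \cite{Ge13}, by the usual transfer to zero-sum sequences.

An {\it atom} is a non-unit which is not a product of two non-units. For $a \in H \setminus H^{\times}$, the {\it set of lengths} $\mathsf L (a)$ consists of all $k$ such that $a$ is a product of $k$ atoms, and $\mathsf L (a) = \{0\}$ for units. If all these sets are finite and non-empty, then $H$ is a {\rm BF}-{\it monoid}. In this case, $\rho (H)$ is the supremum of the quotients $\max \mathsf L (a) / \min \mathsf L (a)$ (with $0/0 = 1$), and $\Delta (H)$ is the set of all differences of consecutive elements in sets of lengths. A finite set $L \subset \Z$ is an {\it almost arithmetical multiprogression} (AAMP) with difference $d \in \N$ and bound $M$ if there are $y \le z$ in $L$ such that $L \subset [y-M, z+M]$ and $(L + d \Z) \cap [y,z] \subset L$.

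A homomorphism $\theta$ from $H$ onto a monoid $B$ with $B^{\times} = \{1\}$ is a {\it transfer homomorphism} if $\theta^{-1} (1) = H^{\times}$ and every decomposition $\theta (a) = b_1 b_2$ lifts to a decomposition $a = a_1 a_2$ with $\theta (a_i) = b_i$. Then $a$ is an atom if and only if $\theta (a)$ is one, and by induction decompositions into any number of factors lift. Hence $\mathsf L (a) = \mathsf L (\theta (a))$ for all $a \in H$.

For a subset $G_0$ of an abelian group, let $\mathcal F (G_0)$ be the multiplicatively written free abelian monoid with basis $G_0$, and let $\mathcal B (G_0)$ be the submonoid of all $g_1 \cdot \ldots \cdot g_l$ with $g_1 + \ldots + g_l = 0$. The {\it Davenport constant} $\mathsf D (G_0)$ is the supremum of the numbers $l$ over the atoms of $\mathcal B (G_0)$. For Theorem \ref{5.2}.2.(b), and only there, we quote the same commutative result as \cite{Ge13} (see \cite[Theorem 3.4.11]{Ge-HK06} together with \cite[Theorem 4.4]{Ge-Gr09} or \cite[Theorem 5.1]{Ge-Ka10}): if $\mathsf D (G_0) < \infty$, then $B = \mathcal B (G_0)$ has the following property.
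\begin{enumerate}
\item[{\bf (F)}] $B$ is a BF-monoid, $\rho (B)$ and $\Delta (B)$ are finite, and there is an $M \in \N_0$ such that each set of lengths of $B$ is a singleton or an AAMP with bound $M$ and difference in $\Delta (B)$.
\end{enumerate}
Singletons are AAMPs with any difference, so that they need a separate mention only if $\Delta (B) = \emptyset$.

\medskip
\begin{lemma} \label{5.1}
Let $H$ be completely integrally closed, and let $\emptyset \ne X = HXH \subset Q$ satisfy $cX \cup Xc \subset H$ for some $c \in H$. Then $X^{-1}$ is defined. If $1 \in X$, then $X^{-1}$ is a divisorial ideal.
\end{lemma}

\begin{proof}
If $yX \subset H$, then the non-empty ideal $\fa = XcH$ satisfies $(Xy) \fa \subset \fa$, and so $Xy \subset H$. The converse follows by symmetry. If $1 \in X$, then $X^{-1}$ is an ideal containing $c$. Hence the first statement applies to $X^{-1}$ and to $(X^{-1})^{-1}$, and $((X^{-1})^{-1})^{-1} = X^{-1}$ as in Lemma \ref{2.2}.
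\end{proof}

\medskip
\begin{theorem}[\bf Sets of lengths in Krull monoids] \label{5.2}~

\noindent Let $H$ be a Krull monoid.
\begin{enumerate}
\item If each non-unit belongs to a proper divisorial ideal, then $H$ is a {\rm BF}-monoid.

\smallskip
\item Let $\varphi \colon H \to \N_0^{(P)}$ be a divisor homomorphism, $G_P \subset \Z^{(P)} / \varphi (Q)$ the set of classes of the basis elements, and $\widetilde \beta \colon \N_0^{(P)} \to \mathcal F (G_P)$ the epimorphism sending each basis element to its class.
      \begin{enumerate}
      \smallskip
      \item We have $\widetilde \beta^{-1} \big( \mathcal B (G_P) \big) = \varphi (H)$, and $\beta = \widetilde \beta \circ \varphi \colon H \to \mathcal B (G_P)$ is a transfer homomorphism.

      \smallskip
      \item If $\mathsf D (G_P) < \infty$, then $H$ has property {\bf (F)}.
      \end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
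1. Let $\Omega$ be the set of maximal elements among the non-empty proper divisorial ideals. By the hypothesis and the chain condition, each non-unit lies in some $\fp \in \Omega$. For $\fp \in \Omega$ put $T_{\fp} = \fp^{-1}$. Then $H \subsetneq T_{\fp} = H T_{\fp} H$, and an ideal $\fb$ is contained in $\fp$ if and only if $T_{\fp} \fb \subset H$. By induction, $T_{\fp}^n \fp^n$ and $\fp^n T_{\fp}^n$ are contained in $H$ for all $n$.

Each $\fp \in \Omega$ is prime. Indeed, let $\fb, \fc$ be ideals with $\fb \fc \subset \fp$ and $\fb \not\subset \fp$. By Lemma \ref{5.1}, $(H \cup T_{\fp} \fb)^{-1}$ is a divisorial ideal. It contains $\fp$ and $\fc$ but not $1$, and so $\fc \subset \fp$ by maximality.

Fix a non-unit $a$, and put $\fa = HaH$. For $\fp \in \Omega$ there is a least $m_{\fp} \in \N_0$ with $T_{\fp}^{m_{\fp}+1} \fa \not\subset H$, since otherwise $\bigcup_{n \ge 0} T_{\fp}^n \fa$ would be a non-empty ideal stable under left multiplication by $T_{\fp}$. It follows that $a \notin \fp^{m_{\fp}+1}$, and that $\fb_{\fp} = T_{\fp}^{m_{\fp}} \fa$ is an ideal which is not contained in $\fp$. However, $\fb_{\fp}$ is contained in every other $\fq \in \Omega$ with $a \in \fq$, because $\fp^{m_{\fp}} \fb_{\fp} \subset \fa \subset \fq$, $\fp \not\subset \fq$ and $\fq$ is prime. So if $a$ belonged to pairwise distinct $\fp_1, \fp_2, \ldots \in \Omega$, the divisorial ideals $\bigcap_{i \ge n} \fp_i = (\bigcup_{i \ge n} T_{\fp_i})^{-1}$ would ascend strictly. Thus $\Omega_a = \{ \fp \in \Omega \mid a \in \fp \}$ is finite.

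Now let $a = u_1 \cdot \ldots \cdot u_k$ with non-units $u_i$. Each $u_i$ lies in some $\fp \in \Omega_a$, and a given $\fp$ contains $u_i$ for at most $m_{\fp}$ indices $i$. Hence $k \le \sum_{\fp \in \Omega_a} m_{\fp}$. A decomposition with maximal $k$ consists of atoms, and so $\mathsf L (a)$ is finite and non-empty.

\smallskip
2.(a) For $\alpha \in \N_0^{(P)}$, the terms of $\widetilde \beta (\alpha)$ add up to the class of $\alpha$. This class is zero if and only if $\alpha \in \varphi (Q) \cap \N_0^{(P)} = \varphi (H)$. Hence $\beta$ maps $H$ onto $\mathcal B (G_P)$, and $\beta^{-1} (1) = \varphi^{-1} (0) = H^{\times}$ by \eqref{eq:cone}. If $\beta (a) = b_1 b_2$ with $b_1, b_2 \in \mathcal B (G_P)$, then we can split $\varphi (a) = \alpha_1 + \alpha_2$ with $\widetilde \beta (\alpha_i) = b_i$. Choose $a_1 \in H$ with $\varphi (a_1) = \alpha_1$. Then $a_2 = a_1^{-1} a$ satisfies $\varphi (a_2) = \alpha_2 \ge 0$, so that $a_2 \in H$, and $a = a_1 a_2$ is the required lift.

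\smallskip
2.(b) By (a), the monoids $H$ and $\mathcal B (G_P)$ have the same sets of lengths.
\end{proof}

\bigskip
\end{document}
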